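# MULTIVARIATE SPACINGS BASED ON SAMPLE DEPTH: EXACT NONPARAMETRIC TOLERANCE REGIONS

Claude

*Autonomous unpublished manuscript*

Li and Liu formed multivariate spacings and tolerance regions from a data depth. Their theory is exact when the depth is computed from the true distribution. For the sample depth it is asymptotic and needs a fixed slack $\varepsilon$ in the tolerance level. This paper shows that, for the halfspace depth, the exact theory survives estimation. Once ties are broken, the coverages of the sample spacings have exactly the law of uniform spacings, for every sample size, every dimension and every distribution without atoms. As a result, the Li–Liu region becomes a distribution-free $\beta$-*content* tolerance region when its threshold is lowered by $1/n$, and no smaller correction suffices. For general depths, including the simplicial depth, the slack is removed under a functional central limit theorem and a regularity condition on the distribution of the depth. Finally, a region with an exact Beta coverage law is constructed for an arbitrary depth. For the simplicial depth, under the same regularity condition, it differs from the Li–Liu region by a set of probability $o_P(n^{-1/2})$.

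**1. Introduction.** The order statistics of a sample from a continuous distribution on the line cut it into $n+1$ intervals, whose probabilities have a joint law that does not depend on the distribution. Wilks [22] used this fact to obtain exact tolerance intervals. Li and Liu [14] carried the construction to $\mathbb R^p$ by ordering the observations according to their depth, so that the intervals become nested shells shaped by the data. They showed that Wilks' theory remains exact if the depth is computed from the true distribution.

In practice the depth is computed from the sample, which then determines both the shape of the region and its size. The main result for this case, Theorem 3.3 of [14], is asymptotic and aims at the levels $\beta\pm\varepsilon$ for a fixed $\varepsilon>0$. The procedure recommended in Remark 3.2 of [14], and used in the simulations there, takes $\varepsilon=0$ and is not covered. This paper has two aims: to recover the exact finite-sample theory when the distribution is unknown, and to determine when the choice $\varepsilon=0$ is justified.

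The paper is organized as follows. Section 2 shows that the sample spacings of the halfspace depth are statistically equivalent blocks. The reason is that the full-sample depth ordering can be reproduced by peeling the observations from the outside, using only those already peeled. Section 3 reviews earlier work on tolerance regions and then establishes: (1) finite-sample, distribution-free guarantees for the halfspace depth; (2) the validity of $\varepsilon=0$ for a general class of depths; and (3) an exact region for an arbitrary depth. Section 4 states what remains open. The longer proofs are in the Appendix.

**2. Multivariate spacings derived from the sample halfspace depth.** We first fix notation, then break ties, and then define the spacings.

2.1. *Sample depth and depth ordering.* Let $X_1,\ldots,X_n$ be a random sample from a distribution $F$ on $\mathbb R^p$, with empirical distribution $F_n$. We write $F(B)$ for the coverage probability of a set $B$. Let $D=D_F$ be a depth and $D_n$ its sample version. The $r$th largest of the values $D(X_i)$ is denoted by $Z^{[r]}$, and the $r$th largest of the $D_n(X_i)$ by $\hat Z^{[r]}$. Clearly,

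$$|\hat Z^{[r]}-Z^{[r]}|\le \sup_x|D_n(x)-D(x)|. \tag{2.1}$$

The *halfspace depth* ([19], [6]) is $D(x)=\inf F(H)$, taken over the closed halfspaces $H\ni x$. For a finite multiset $A$, put $N_A(x)=\min_{H\ni x}|A\cap H|$. Then $D_n=N_A/n$ with $A$ the sample.

The *simplicial depth* ([16]) of $x$ is the probability that $x$ lies in the closed simplex spanned by $p+1$ independent observations. Its sample version is the corresponding $U$-statistic. The *Mahalanobis depth* is $[1+(x-\mu)'\Sigma^{-1}(x-\mu)]^{-1}$, and its sample version uses the sample mean and covariance.

2.2. *Breaking ties.* The sample halfspace depth takes values in $\{0,1/n,\ldots,1\}$ and has many ties. Given an indexed family $\mathcal H$ of closed halfspaces with weights $w(H)\in(0,1)$, define

$$s_A(x)=\inf\{|A\cap H|+w(H):x\in H\in\mathcal H\}. \tag{2.2}$$

DEFINITION 2.1. The pair $(\mathcal H,w)$ is a *tie-breaking rule* for $F$ if $s_A(x)$ is jointly measurable in $(A,x)$ and, for every finite $A$:

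(T1) $N_A\le s_A<N_A+1$;

(T2) $F\{x:s_A(x)=t\}=0$ for every $t$.

LEMMA 2.1. (a) *Let $\mathcal H$ consist of all closed halfspaces, and let $w(H)=Q(H)$, where $Q$ is the standard normal distribution on $\mathbb R^p$. This is a tie-breaking rule for every absolutely continuous $F$.*

(b) *Let $u_1,u_2,\ldots$ be independent uniform unit vectors, independent of the sample. Let $\mathcal H$ consist of the sets $H_{j,a}=\{y:\langle u_j,y\rangle\ge a\}$, $j\ge1$, $a\in\mathbb R$, and put $w(H_{j,a})=1-2^{-j}(1+\Phi(a))$. If $F$ has no atoms, this is almost surely a tie-breaking rule for $F$.*

The proof is in the Appendix. In (a), $s_A$ is simply the halfspace depth with respect to the measure $\sum_{y\in A}\delta_y+Q$. Rule (b) uses random directions, as the random Tukey depth of [4] does, but only to resolve ties.

The function (2.2) has three elementary properties:

(P1) $s_{A\cup B}\ge s_A$;

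(P2) $s_{A\cup\{x\}}(x)=s_A(x)+1$;

(P3) if $s_A(x)<\min_{y\in B}s_A(y)$, then $s_{A\cup B}(x)=s_A(x)$.

For (P3), note that the infimum defining $s_A(x)$ may be restricted to those $H$ with $|A\cap H|+w(H)<\min_{y\in B}s_A(y)$. No such $H$ contains a point of $B$.

2.3. *Sample spacings.* Fix a tie-breaking rule and write $s$ for $s_A$ with $A$ the whole sample. Let $X_{[1]},\ldots,X_{[n]}$ be the observations in decreasing order of $s$. By (T1), this refines the ordering by $D_n$. Define

$$T_r=\{x:s(x)\ge s(X_{[r]})-1\},\qquad r=1,\ldots,n, \tag{2.3}$$

and put $T_0=\emptyset$ and $T_{n+1}=\mathbb R^p$. Subtracting 1 removes the contribution of $X_{[r]}$ to its own depth. Each $T_r$ is convex, since its complement is a union of halfspaces. The *sample spacings* are the shells $T_r\setminus T_{r-1}$, $r=1,\ldots,n+1$.

THEOREM 2.1. *Let $n,p\ge1$, and let $(\mathcal H,w)$ be a tie-breaking rule for $F$. Then the values $s(X_i)$ are almost surely distinct, and $(F(T_1),\ldots,F(T_n))$ is distributed as the order statistics of $n$ independent $U(0,1)$ variables. Equivalently, the coverages of the sample spacings have the joint law of the uniform spacings.*

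PROOF. Put $A_0=\emptyset$. For $q=1,\ldots,n$, let $Y_q$ be the observation outside $A_{q-1}$ at which $s_{A_{q-1}}$ is smallest. Let $t_q$ be that smallest value, and put $A_q=A_{q-1}\cup\{Y_q\}$. By (T2), almost surely, for each of the finitely many subsamples $A$, the observations outside $A$ have distinct values of $s_A$. Hence each $Y_q$ is unique, and (P1) gives $t_1<\cdots<t_n$.

Apply (P3) with $A=A_{q-1}$, $x=Y_q$ and $B$ the observations outside $A_q$. Together with (P2), this gives $s(Y_q)=t_q+1$. Thus the $s(X_i)$ are distinct and $Y_q=X_{[n+1-q]}$.

Next apply (P3) with $B$ all the observations outside $A_{q-1}$. It shows that $s=s_{A_{q-1}}$ wherever $s_{A_{q-1}}<t_q$. In view of (P1),

$$T_{n+1-q}=\{s\ge t_q\}=\{s_{A_{q-1}}\ge t_q\}=:V_q. \tag{2.4}$$

So the sets $V_q$ decrease, and $V_q$ is determined by $Y_1,\ldots,Y_q$ alone. Put $V_0=\mathbb R^p$.

The rest is the argument of Fraser [8] for sequentially determined blocks. Suppose that, given $Y_1,\ldots,Y_{q-1}$, the remaining $n-q+1$ observations are i.i.d. from $F(\cdot\mid V_{q-1})$. This is trivial for $q=1$. Under this conditioning $s_{A_{q-1}}$ is a fixed function, and by (T2) it has a continuous distribution. Therefore $F(V_q)/F(V_{q-1})$ is distributed as the maximum of $n-q+1$ uniform variables. Moreover, given also $Y_q$, the other $n-q$ observations are i.i.d. from $F(\cdot\mid V_q)$.

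By induction, the ratios $F(V_q)/F(V_{q-1})$ are independent $Beta(n-q+1,1)$ variables. The uniform order statistics, listed from the largest down, have the same successive ratios. $\square$

REMARK 2.1. Theorem 2.1 of [14] has the same conclusion for the population depth. The new step here is (2.4). It extends to all depth levels the familiar fact, exploited for example in [2], that a convex hull is unaffected by the observations inside it. The proof does not use the shape of the sets in $\mathcal H$, so it applies to any function of the form (2.2) that satisfies (T2).

**3. Tolerance regions based on the sample depth.** Let $\beta,\gamma\in(0,1)$. A random set $T$ is a $\beta$-*content* tolerance region at confidence level $\gamma$ if $P(F(T)\ge\beta)\ge\gamma$. The benchmark is

$$b_{n,r}(\beta)=P(Beta(r,n+1-r)\ge\beta)=P(Bin(n,\beta)\le r-1).$$

With $\Phi(\xi_\gamma)=\gamma$, it tends to $\gamma$ when

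$$r=r_n=n\beta+\xi_\gamma\sqrt{n\beta(1-\beta)}+o(\sqrt n). \tag{3.1}$$

Tukey [18] and Fraser [8, 9] obtained exact regions by cutting off blocks with ordering functions that are either fixed in advance or determined by the points already cut off. A recent use of such Beta laws, for rectangles, is [11]. Di Bucchianico, Einmahl and Mushkudiani [5] let the whole sample select a region from a prescribed Donsker class, with asymptotic guarantees.

The region of Li and Liu is

$$O_r=\{x:D_n(x)>\hat Z^{[r]}\}. \tag{3.2}$$

They assume that $D_n$ is uniformly consistent, together with a condition on the depth contours stated for elliptical $F$. Their Theorem 3.3 shows that the limiting confidence is at least $\gamma$ for ranks $n(\beta+\varepsilon)+O(\sqrt n)$, and at most $\gamma$ for ranks $n(\beta-\varepsilon)+O(\sqrt n)$. For these ranks the coverage converges in probability to $\beta\pm\varepsilon$, so the two limits are in fact 1 and 0. The confidence at the rank (3.1) is left undetermined.

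Conformal prediction gives other guarantees. The split method has an exact Beta law (Vovk [21]), but fits the shape and the size on disjoint subsamples. The full method uses all the data for both and controls the expected coverage. Lei, Robins and Wasserman [12] enclose it between two density level sets, much as in (3.3) below. Bian and Barber [3] showed that the full method has no $\beta$-content guarantee in general. Liang and Barber [15] obtained approximate guarantees for enlarged sets under algorithmic stability, with error terms in both the level and the confidence. I know of no earlier exact result for the regions of a standard depth fitted to the whole sample.

3.1. *Properties of tolerance regions: the halfspace depth.* Define

$$O_r^+=\{x:D_n(x)\ge\hat Z^{[r]}-1/n\}.$$

This region is convex and affine equivariant, and needs no tie-breaking.

THEOREM 3.1. *Let $D_n$ be the sample halfspace depth, let $F$ have no atoms, and let $1\le r\le n$. Then $F(T_r)$ follows $Beta(r,n+1-r)$, and*

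$$O_r\subset\{D_n\ge\hat Z^{[r]}\}\subset T_r\subset O_r^+. \tag{3.3}$$

*Consequently $E\,F(O_r)\le r/(n+1)\le E\,F(O_r^+)$ and, for every $\beta$,*

$$P(F(O_r)\ge\beta)\le b_{n,r}(\beta)\le P(F(O_r^+)\ge\beta). \tag{3.4}$$

PROOF. A tie-breaking rule exists by Lemma 2.1, and Theorem 2.1 gives the Beta law. Let $k=n\hat Z^{[r]}$. By (T1), $nD_n=\lfloor s\rfloor$, so $\lfloor s(X_{[r]})\rfloor=k$. The threshold in (2.3) therefore lies in $[k-1,k)$. This gives (3.3), and the rest follows. $\square$

Thus, whenever $b_{n,r}(\beta)\ge\gamma$, both $T_r$ and $O_r^+$ are $\beta$-content regions at confidence level $\gamma$. The region $O_r$ never does better than its nominal confidence $b_{n,r}(\beta)$.

REMARK 3.1 (The correction $1/n$ is the smallest possible). Let $p\ge2$ and let $F$ be uniform on a sphere. Every observation has depth $1/n$. For $0\le c<1$, the set $\{D_n\ge\hat Z^{[r]}-c/n\}$ is the convex hull of the sample, which has coverage zero. If $F$ is instead uniform on a spherical shell, the expected coverage of the hull tends to zero with the thickness of the shell. Since $O_r$ lies in the hull for both the halfspace and the simplicial depth, its confidence at any fixed $n$ can be arbitrarily small, even for elliptical densities.

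REMARK 3.2 (Atoms must be excluded). Let $F$ put mass $1/2$ on each of two points, and let $r\ge n/2+1$. If either point occurs at least $r$ times, then $O_r^+$ omits the other. This has probability $2P(Bin(n,1/2)\ge r)$, which exceeds $1-b_{n,r}(\beta)$ for $\beta$ slightly above $1/2$.

For regular $F$, the regions in (3.3) are very close. Let $G$ be the distribution function of $D(X)$, $X\sim F$, and let

$$J=\{t:G(t-)\le1-\beta\le G(t)\}$$

be its set of $(1-\beta)$-quantiles. Write $\lambda$ for Lebesgue measure.

THEOREM 3.2. *Let $D$ be the halfspace depth. Suppose that $F$ has a density that is bounded away from $0$ and $\infty$ on a neighborhood of $\{x:D(x)\in J\}$, and that $r_n/n\to\beta$. Then there is a constant $L$ such that, for large $n$, with probability at least $1-L/n$,*

$$\lambda(O_{r_n}^+\setminus O_{r_n})+F(O_{r_n}^+\setminus O_{r_n})\le L\,\frac{\log n}{n}.$$

*If (3.1) holds with remainder $O(1)$, then the confidence of each of $O_{r_n}$ and $O_{r_n}^+$ is $\gamma+O(n^{-1/2}\log n)$.*

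The hypothesis holds for every density that is continuous and positive in the interior of a convex support. No symmetry is needed. The volume bound also shows that $T_{r_n}$ and $O_{r_n}^+$ are asymptotically minimal, in the sense of [14], whenever $O_{r_n}$ is.

3.2. *Properties of tolerance regions: general depths.* The simplicial depth does not satisfy (P3), and its level sets need not be convex, so a different argument is required. Let $D_n$ be any jointly measurable estimate of $D$. It may depend on other random variables besides the sample. Put $\mathbb D_n=\sqrt n(D_n-D)$, and consider the following conditions.

(A) $\sup_x|\mathbb D_n(x)|=O_P(1)$. Moreover, for some $a>0$, the restriction of $\mathbb D_n$ to $U=\{x:\operatorname{dist}(D(x),J)\le a\}$ converges weakly in $\ell^\infty(U)$ to a tight centered Gaussian process $\mathbb D$.

(B) $G$ is continuous, and either it is Lipschitz on a neighborhood of $J$, or it has a finite positive derivative at a point of $J$.

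Arcones and Giné [1] proved that the simplicial depth process converges weakly in $\ell^\infty(\mathbb R^p)$ to a tight centered Gaussian process; see also Dümbgen [7]. So (A) holds for that depth. If $G$ is absolutely continuous, then (B) holds for almost every $\beta$, because $G$ maps the set where it lacks a finite positive derivative to a null set.

Fix $\eta\in J$ and put $R=\{x:D(x)>\eta\}$. When $G$ is continuous, $F(R)=\beta$.

THEOREM 3.3. *Assume* (A) *and* (B), *and let $r_n=n\beta+O(\sqrt n)$. Then*

$$F(O_{r_n})=\frac{r_n}{n}-\{F_n(R)-\beta\}+o_P(n^{-1/2}). \tag{3.5}$$

*Hence $\sqrt n\{F(O_{r_n})-r_n/n\}$ converges in law to $N(0,\beta(1-\beta))$, and under (3.1),*

$$P(F(O_{r_n})\ge\beta)\to\gamma. \tag{3.6}$$

The estimation error $\mathbb D_n$ does not appear in (3.5), although it moves the boundary of the region by an amount of order $n^{-1/2}$.

COROLLARY 3.1. *Let $p\ge2$ and let $F$ have an elliptical density. Then (3.5) holds, and so does (3.6) under (3.1), in each of the following cases:*

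(a) *for the halfspace and simplicial depths and every $\beta$, if the density is locally bounded away from its center;*

(b) *for the same two depths and almost every $\beta$, with no condition on the density;*

(c) *for the Mahalanobis depth and every $\beta$, if $F$ has finite second moments.*

REMARK 3.3 (Consistency alone is not enough). Let $F$ be standard normal. Let $D_n$ be the sample Mahalanobis depth, increased by $n^{-1/4}$ at the observations and unchanged elsewhere. This estimate is affine invariant and satisfies conditions (i) and (ii) of [14]. By (2.1) applied to the unmodified depth, its threshold at the rank (3.1) is $\eta+n^{-1/4}+O_P(n^{-1/2})$. So, for some $c>0$, we have $F(O_{r_n})\le\beta-cn^{-1/4}$ with probability tending to one, and the confidence tends to zero. The slack $\varepsilon$ therefore cannot be removed under the hypotheses of [14] alone.

3.3. *Exact tolerance regions for general depths.* Remark 3.1 rules out a finite-sample guarantee for $O_r$ with the simplicial depth. We now construct a substitute. The idea is to hide only the observations near the boundary and to fit the depth to all the others. It combines Fraser's two-stage cuts [9] with a masking device similar to that used by Lei and Fithian [13] in multiple testing.

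Let $D_P$ be a depth defined measurably for all distributions $P$. Draw a uniform unit vector $v$, independent of the data. To *order points by a function $g$* will mean to order them lexicographically by $(g(x),\langle v,x\rangle)$. Split the sample into two pilot samples of size $m$ and a main sample of size $N=n-2m$. Take integers $1\le j<r\le N-j$.

Step 1. Let $g_1$ be the depth with respect to the empirical distribution of the first pilot sample. Order the main sample by $g_1$, from the top down. Let $T_{\rm in}$ be the set of points at or above the $(r-j)$th observation. Let $S$ be the set of points strictly between the $(r-j)$th and the $(r+j)$th. Hide the $2j-1$ main observations in $S$.

Step 2. Let $\tilde P$ be the empirical distribution of those points of the second pilot sample that lie in $S$. If there are none, let $\tilde P$ be a point mass at the $(r+j)$th observation. With the sum running over the main sample, put

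$$\tilde F=\frac1N\Big\{\sum_{X_i\notin S}\delta_{X_i}+(2j-1)\tilde P\Big\},\qquad g_2=D_{\tilde F}.$$

Step 3. Order the hidden observations by $g_2$. Let $\tilde T$ be the union of $T_{\rm in}$ and the part of $S$ at or above the $j$th of them.

To compare $\tilde T$ with $O_{r_n}$, we use one more condition. Write $\|P-P'\|=\sup_{C\in\mathcal C}|P(C)-P'(C)|$.

(C) For some suitably measurable Vapnik–Chervonenkis (VC) class $\mathcal C$ and some constant $L$, we have $\sup_x|D_P(x)-D_{P'}(x)|\le L\|P-P'\|$ for all $P,P'$. Also, $\sup_x|D_n(x)-D_{F_n}(x)|=o_P(n^{-1/2})$, where $D_{F_n}$ is the plug-in depth.

The simplicial depth satisfies (C); compare [7]. Indeed, if $x$ and $p$ vertices are fixed, the positions of the last vertex for which the simplex contains $x$ form either $\mathbb R^p$ or a translated cone with $p$ generators. These sets form a VC class, and replacing $P$ by $P'$ one vertex at a time gives $L=p+1$. The $U$-statistic and the plug-in depth differ by $O(1/n)$ uniformly.

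THEOREM 3.4. (a) *For every depth and every $F$ without atoms, $F(\tilde T)$ follows $Beta(r,N+1-r)$.*

(b) *Assume* (A), (B) *and* (C). *Take $m=\lfloor n^{4/5}\rfloor$ and $j=\lfloor n^{7/10}\rfloor$. Let $r_n$ satisfy (3.1), and let $r$ satisfy (3.1) with $N$ in place of $n$. Then*

$$F(\tilde T\,\triangle\,O_{r_n})=o_P(n^{-1/2}).$$

Ordinary sample splitting must devote a fixed fraction of the data to the shape in order to estimate the depth at the rate $n^{-1/2}$, and this inflates the variance of the coverage. The region $\tilde T$ is exact and loses nothing, to first order, in either shape or coverage.

**4. Concluding remarks and future research.** For the halfspace depth, the distribution theory of the sample spacings is the same as in the univariate case and holds under the same assumption, the absence of atoms. Since Theorem 2.1 gives the full joint law, any statistic of their coverages has its classical distribution.

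Three questions about the unmodified region $O_{r_n}$ are not settled here. For elliptical densities that are unbounded near the relevant contour, Corollary 3.1(b) leaves a possible null set of exceptional levels $\beta$. I do not know whether the logarithm in Theorem 3.2 can be removed. Finally, condition (A) has not been verified here for the projection depth, although Theorem 3.4(a) applies to it.

## APPENDIX

Probabilities of nonmeasurable events are understood as outer probabilities. We use two standard facts about a suitably measurable VC class, both valid for every underlying distribution. The class is Donsker, and the expected uniform error of the empirical distribution of $k$ observations is at most a constant times $k^{-1/2}$; see [20].

PROOF OF LEMMA 2.1. Under both rules, the infimum in (2.2) may be restricted to halfspaces of the form $H(u,x)=\{y:\langle u,y-x\rangle\ge0\}$. If $u$ is close enough to $u_0$, then $A\cap H(u,x)\subset A\cap H(u_0,x)$. Hence any dense set of directions suffices to compute $N_A$, and also to compute $s_A$ in case (a). This gives measurability and (T1) in both cases.

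(a) The set $\{s_A\ge t\}$ is convex. Suppose that it contains the closed ball of radius $\delta$ about $x$. Then $H'=H(u,x+\delta u)$ meets this ball, so $|A\cap H'|+Q(H')\ge t$. Also, $Q(H(u,x)\setminus H')$ is bounded below by a positive constant, uniformly in $u$. Thus $s_A(x)>t$. It follows that $\{s_A=t\}$ lies in the boundary of a convex set, which is Lebesgue null.

(b) Let $X,X'$ be independent draws from $F$. Since $X\ne X'$ almost surely, $P(\langle u_j,X-X'\rangle=0)=0$. So, almost surely, none of the variables $\langle u_j,X\rangle$ has an atom given the directions.

The weights with index $j$ lie in $(1-2^{1-j},1-2^{-j})$. The infimum in (2.2) is therefore attained, at the first $j$ for which $|A\cap H(u_j,x)|=N_A(x)$. The fractional part of $s_A(x)$ then determines both $j$ and $\langle u_j,x\rangle$. Hence $\{s_A=t\}$ lies in a hyperplane orthogonal to some $u_j$, and this hyperplane is $F$-null. $\square$

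PROOF OF THEOREM 3.2. Write $J=[\eta_1,\eta_2]$ and $r=r_n$. Since $F$ has a density, $D$ is continuous and vanishes at infinity ([6]). It is positive in the interior of the convex hull of the support, which has probability one, so $\eta_1>0$. By compactness, we can choose $a\in(0,\eta_1/2)$ and $\rho>0$ such that the density is bounded away from $0$ and $\infty$ on the $\rho$-neighborhood of

$$\Gamma=\{x:\eta_1-2a\le D(x)\le\eta_2+2a\}.$$

For a suitable $L_1$, the following statements hold with probability $1-O(1/n)$:

1. $\sup_x|D_n-D|\le a/2$, by the VC inequality for halfspaces.
2. $\hat Z^{[r]}\in[\eta_1-a,\eta_2+a]$, by Hoeffding's inequality and (2.1).
3. Every slab $\{y:b\le\langle u,y\rangle<b'\}$ of probability at least $L_1\log n/n$ contains an observation, by the $\varepsilon$-net theorem [10].

On this event and for large $n$, we have $O_r^+\setminus O_r\subset\Gamma$, and $O_r^+$ lies in the fixed bounded set $\{D\ge\eta_1-2a\}$.

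Let $k=n\hat Z^{[r]}$ and $\delta=L_2\log n/n$. Take $x\in O_r^+\setminus O_r$, and a unit vector $u$ such that $H(u,x)$ contains at most $k$ observations. The set $H(u,x)\setminus H(u,x+2\delta u)$ consists of two slabs of width $\delta$. Each has probability at least $c\delta$, with $c>0$ independent of $x$ and $u$, as we see by intersecting it with the ball of radius $\rho$ about $x$.

For $L_2=L_1/c$, each slab contains an observation. Hence $H(u,x+2\delta u)$ contains at most $k-2$ observations, and $x+2\delta u\notin O_r^+$.

Thus $O_r^+\setminus O_r$ consists of points of the convex set $O_r^+$ within $2\delta$ of its boundary. Its volume is at most $2\delta$ times the surface area of $O_r^+$, which is at most that of a fixed enclosing ball. The density is bounded on $\Gamma$, so the first assertion follows.

By (3.3), both $F(O_r)$ and $F(O_r^+)$ are then within $L\log n/n$ of $F(T_r)$, except with probability $L/n$. The density of $Beta(r,n+1-r)$ is $O(\sqrt n)$ uniformly, and $b_{n,r}(\beta)=\gamma+O(n^{-1/2})$ by the Berry–Esseen theorem. The second assertion follows. $\square$

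PROOF OF THEOREM 3.3. Write $\hat t=\hat Z^{[r_n]}$ and fix $M\ge1$. Let

$$J_n=\{t:|G(t)-(1-\beta)|\le M/\sqrt n\}.$$

Let $I_n$ be the closed $4M/\sqrt n$-neighborhood of this interval, and put $U_n=\{x:D(x)\in I_n\}$. For large $n$, $U_n\subset U$. Under either alternative in (B), there is a constant $C=C(M)$ such that, for each fixed $h>0$,

$$\sqrt n\,F(U_n)\le C+o(1),\qquad \sqrt n\,\sup_tF\{x\in U_n:|D(x)-t|\le h/\sqrt n\}\le Ch+o(1). \tag{A.1}$$

Let $E_n$ be the event that $\sup_x|\mathbb D_n|\le M$ and $Z^{[r_n]}\in J_n$. Since $G(Z^{[r_n]})$ is a uniform order statistic, $\liminf_nP(E_n)\to1$ as $M\to\infty$. On $E_n$, (2.1) shows that $\hat t$ is within $M/\sqrt n$ of $J_n$. Therefore, on $E_n$,

$$x\notin U_n\ \Longrightarrow\ |D_n(x)-\hat t|>2M/\sqrt n,\ \text{ and }\ D_n(x)>\hat t\iff x\in R. \tag{A.2}$$

We first show that the sample depth cannot pile up at the threshold.

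LEMMA A.1. *Put $L_n(\delta)=\{x:|D_n(x)-\hat t|\le\delta/\sqrt n\}$. For every $\kappa>0$,*

$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P(\sqrt n\,F(L_n(\delta))>\kappa)=0.$$

PROOF. Let $\delta\le1/36$ and put $b(x,x')=\sqrt n\{D(x)-D(x')\}$. On $E_n$ we have $L_n(\delta)\subset U_n$, and the values of $D_n$ at any two points of $L_n(\delta)$ differ by at most $2\delta/\sqrt n$. Hence

$$E[1_{E_n}F(L_n(\delta))^2]\le\iint_{U_n^2}P\big(|b(x,x')+\mathbb D_n(x)-\mathbb D_n(x')|\le2\delta\big)\,dF(x)\,dF(x').$$

Weak convergence to a tight limit is uniform over functionals that are uniformly bounded and uniformly Lipschitz ([20], Section 1.12). So the integrand is at most

$$P\big(|b(x,x')+\mathbb D(x)-\mathbb D(x')|\le3\delta\big)+o(1),$$

uniformly in $x,x'\in U$. A centered normal density is at most $1/(4|y|)$ at $y$, whatever its variance. If $|b(x,x')|>\sqrt\delta$, the last probability is therefore at most $3\sqrt\delta$. This also holds when the variance is zero.

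By (A.1), the pairs in $U_n^2$ with $|b(x,x')|\le\sqrt\delta$ have product measure at most $(C^2\sqrt\delta+o(1))/n$. Altogether,

$$\limsup_n\,nE[1_{E_n}F(L_n(\delta))^2]\le4C^2\sqrt\delta.$$

Apply Markov's inequality, let $\delta\downarrow0$, and then let $M\to\infty$. $\square$

We return to the theorem. Let $d(x,x')$ be the standard deviation of $\mathbb D(x)-\mathbb D(x')$. By (A), the set $U$ is totally bounded for $d$, and $\mathbb D_n$ is asymptotically uniformly $d$-equicontinuous in probability ([20], Example 1.5.10). The function $d(\cdot,x')$ is measurable, because $E\min\{1,|\mathbb D_n(x)-\mathbb D_n(x')|\}$ converges to a strictly increasing function of $d(x,x')$.

Given $\delta\in(0,1)$, we can thus partition $U$ into finitely many measurable cells $C_i$, with points $x_i\in C_i$, such that the event

$$E_n'=\Big\{\max_i\sup_{x\in C_i}|\mathbb D_n(x)-\mathbb D_n(x_i)|\le\delta\Big\}$$

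has probability at least $1-\delta$ for large $n$. Define

$$t_i^\pm=\hat t-\frac{\mathbb D_n(x_i)\pm2\delta}{\sqrt n},\qquad B^\pm=(R\setminus U)\cup\bigcup_i\big(C_i\cap\{D>t_i^\pm\}\big).$$

On $E_n\cap E_n'$ we have $t_i^\pm\in I_n$ and, using (A.2) outside $U$,

$$B^-\subset O_{r_n}\subset\{D_n\ge\hat t\}\subset B^+,\qquad B^+\setminus B^-\subset L_n(3\delta). \tag{A.3}$$

For each $i$, the sets $C_i\cap\{D>t\}$ are nested and so form a Donsker class. For $t\in I_n$, they differ from $C_i\cap R$ by a subset of $U_n$, and $F(U_n)\to0$. Hence, on $E_n$,

$$(F_n-F)(B^\pm)=F_n(R)-\beta+o_P(n^{-1/2}).$$

By the definition of $\hat t$ and (A.3), $F_n(B^-)\le r_n/n\le F_n(B^+)$. So $r_n/n-\{F_n(R)-\beta\}$ lies between $F(B^-)$ and $F(B^+)$, up to $o_P(n^{-1/2})$. The coverage $F(O_{r_n})$ lies in the same interval. Therefore, on $E_n\cap E_n'$,

$$\big|F(O_{r_n})-r_n/n+F_n(R)-\beta\big|\le F(L_n(3\delta))+o_P(n^{-1/2}).$$

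Lemma A.1 now gives (3.5). The other assertions follow from the central limit theorem for $F_n(R)$. $\square$

PROOF OF COROLLARY 3.1. For (c), the sets $O_{r_n}$ and $\{D_n\ge\hat t\}$ are an open ellipsoid and its closure. They have the same coverage, and $r_n/n$ lies between their empirical measures. Uniform consistency of $D_n$, (2.1) and the continuity of $G$ give $F(O_{r_n}\triangle R)\to0$ in probability. Ellipsoids form a VC class, so (3.5) follows.

For (a) and (b), affine invariance allows us to assume that $F$ is spherically symmetric about the origin. Then $D(x)=\varphi(|x|)$, with $\varphi$ continuous ([6], [16]). Let $\rho_\infty$ be the essential supremum of $|X|$.

LEMMA A.2. *For both depths, $\varphi$ is nonincreasing. If $0<\rho_1<\rho_2<\rho_\infty$, there is $c>0$ such that $\varphi(s)-\varphi(t)\ge c(t-s)$ whenever $\rho_1\le s<t\le\rho_2$.*

PROOF. Fix a unit vector $e$ and put $\psi(t)=P(\langle e,X\rangle\ge t)$. Choose $\rho_2<\rho_3<\rho_4<\infty$ with $P(\rho_3\le|X|\le\rho_4)>0$. Given a value of $|X|$ in this range, the density of $\langle e,X\rangle$ is bounded below on $[0,\rho_2]$ by a fixed positive constant. So the required inequality holds for $\psi$ on $[0,\rho_2]$. This settles the halfspace depth, for which $\varphi=\psi$. It also shows that $\psi(h)<1/2$ for $h>0$.

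For the simplicial depth we count facet crossings, as in [16]. Let $0<s<t$. A point moving from $se$ to $te$ leaves the random simplex when it crosses a facet whose opposite vertex is on the same side as the origin. It enters the simplex when it crosses any other facet. Let $\Sigma$ be the convex hull of $X_1,\ldots,X_p$, and let $h$ be the distance from the origin to its hyperplane. Almost surely $\Sigma$ is nondegenerate and $h>0$, and

$$\varphi(s)-\varphi(t)=(p+1)E\big[1\{\Sigma\text{ meets }[se,te]\}\,(1-2\psi(h))\big]\ge0.$$

Now let $\rho_1\le s<t\le\rho_2$, and average over a uniform $e$. The indicator is replaced by the normalized solid angle of $\Sigma_{s,t}=\Sigma\cap\{s\le|y|\le t\}$. This is a constant multiple of $\int_{\Sigma_{s,t}}h|y|^{-p}\,dy$, and the integral is at least $h\rho_2^{-p}\operatorname{vol}_{p-1}(\Sigma_{s,t})$.

With positive probability, $\Sigma$ contains a point of norm below $\rho_1$ and a point of norm above $\rho_2$. It suffices that $X_1$ and $X_2$ have norms in $[\rho_3,\rho_4]$ and nearly opposite directions. In that case $\Sigma$ contains a thin cylinder of parallel segments, each running from $\{|y|<\rho_1\}$ to $\{|y|>\rho_2\}$. Each segment has length at least $t-s$ inside $\Sigma_{s,t}$. Hence $\operatorname{vol}_{p-1}(\Sigma_{s,t})\ge c(\Sigma)(t-s)$, with $c(\Sigma)>0$ independent of $s$ and $t$. Taking expectations proves the lemma. $\square$

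By the lemma, $\varphi$ has a locally Lipschitz inverse on $(0,\rho_\infty)$, and $G(\varphi(\rho))=P(|X|\ge\rho)$ there. So $G$ is absolutely continuous, and (B) holds for almost every $\beta$. In case (a), the density of $|X|$ is locally bounded on $(0,\infty)$. Then $G$ is Lipschitz near $J$, and (B) holds for every $\beta$.

It remains to verify (A) for the halfspace depth; see Massé [17] for more general results on this process. Let $\mathbb G_n=\sqrt n(F_n-F)$. Then $\sup_x|\mathbb D_n(x)|\le\sup_H|\mathbb G_n(H)|=O_P(1)$. For small $a$, the set $U$ is a compact annulus inside $\{0<|x|<\rho_\infty\}$.

For $x\in U$, put $H_x=H(x/|x|,x)$, and let $H(u,x)$ attain the minimum in $D_n(x)$. Since $F(H_x)=D(x)\le F(H(u,x))$,

$$\mathbb G_n(H(u,x))\le\mathbb D_n(x)\le\mathbb G_n(H_x).$$

Moreover,

$$\psi(\langle u,x\rangle)=F(H(u,x))\le\psi(|x|)+2\sup_H|F_n(H)-F(H)|.$$

By Lemma A.2, $u-x/|x|\to0$ in probability, uniformly in $x\in U$. Hence $F(H(u,x)\triangle H_x)\to0$ in the same sense. Halfspaces form a Donsker class, so $\mathbb D_n(x)=\mathbb G_n(H_x)+o_P(1)$ uniformly on $U$. This proves (A), and Theorem 3.3 applies. $\square$

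PROOF OF THEOREM 3.4. (a) Condition on $v$ and the two pilot samples. Almost surely $\langle v,X\rangle$ has no atoms, so the probability integral transform applies to the ordering by any fixed function. Thus $F(T_{\rm in})$ and $F(T_{\rm in}\cup S)$ are jointly distributed as the order statistics $U_{(r-j)}$ and $U_{(r+j)}$ of $N$ uniform variables.

Condition further on the main observations outside $S$. Then $S$ and $g_2$ are fixed, and the hidden observations are i.i.d. from $F(\cdot\mid S)$. So $F(\tilde T\cap S)/F(S)$ is conditionally $Beta(j,j)$. This is also the conditional law of

$$(U_{(r)}-U_{(r-j)})/(U_{(r+j)}-U_{(r-j)})$$

given $U_{(r-j)}$ and $U_{(r+j)}$. Hence $F(\tilde T)$ has the law of $U_{(r)}$.

(b) Let $F'$ be the empirical distribution of the main sample, and $P'$ that of the hidden observations. Then

$$\tilde F-F'=\frac{2j-1}{N}(\tilde P-P').$$

Given $S$, both $\tilde P$ and $P'$ are empirical distributions of samples from $F(\cdot\mid S)$. Since $F(S)=(1+o_P(1))2j/N$, their sample sizes are of order $mj/n\asymp n^{1/2}$ and $j$, respectively. Therefore

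$$\|\tilde F-F'\|=O_P(n^{-3/10}n^{-1/4})=o_P(n^{-1/2}).$$

Also $\|F'-F_n\|=O_P(\sqrt m/n)=o_P(n^{-1/2})$, and likewise $F'(R)-F_n(R)=o_P(n^{-1/2})$. By (C),

$$\sup_x|g_2(x)-D_n(x)|=o_P(n^{-1/2}). \tag{A.4}$$

Let $\tilde t$ be the $r$th largest value of $g_2$ on the main sample, and put $\tilde O=\{g_2>\tilde t\}$. By (A.4), the estimate $g_2$ satisfies (A). Apply Theorem 3.3 to $g_2$ with the main sample, and to $D_n$ with the whole sample. Since $r/N-r_n/n=o(n^{-1/2})$, we obtain

$$F(\tilde O)-F(O_{r_n})=o_P(n^{-1/2}).$$

By (A.4), for each $\delta>0$ and with probability tending to one, the following holds. If $\tilde t\ge\hat t$, then $\tilde O\setminus O_{r_n}\subset L_n(\delta)$. If $\tilde t\le\hat t$, then $O_{r_n}\setminus\tilde O\subset L_n(\delta)$. Lemma A.1 and the preceding display give

$$F(\tilde O\triangle O_{r_n})=o_P(n^{-1/2}).$$

It remains to compare $\tilde T$ with $\tilde O$. By (C) and (A.4),

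$$e_n:=\sup_x|g_1-D|+\sup_x|g_2-D|=O_P(m^{-1/2})=o_P(j/N).$$

Let $Z^{[i]}$ now refer to the main sample. We have $G(Z^{[r\pm j]})=1-\beta\mp(1+o_P(1))j/N$ and $G(Z^{[r]})=1-\beta+o_P(j/N)$. Under either alternative in (B), both $Z^{[r-j]}-Z^{[r]}$ and $Z^{[r]}-Z^{[r+j]}$ are thus at least a positive constant times $j/N$, with probability tending to one. In particular, with probability tending to one, both exceed $3e_n$.

By (2.1), $|\tilde t-Z^{[r]}|\le e_n$. Also $g_2\ge Z^{[r-j]}-2e_n$ on $T_{\rm in}$, and $g_2\le Z^{[r+j]}+2e_n$ outside $T_{\rm in}\cup S$. So, with probability tending to one, $g_2>\tilde t$ on $T_{\rm in}$ and $g_2<\tilde t$ outside $T_{\rm in}\cup S$.

On this event $\tilde t$ is the $j$th largest value of $g_2$ among the hidden observations, and

$$\tilde O\subset\tilde T\subset\{g_2\ge\tilde t\}.$$

Lemma A.1, applied to $g_2$, gives $F\{g_2=\tilde t\}=o_P(n^{-1/2})$. This completes the proof. $\square$
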